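\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\fmm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bbA}{\mathbb{A}}
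\newcommand{\ol}{\overline}

\begin{document}

\title[Galois closures of level algebras]{Galois closures of level algebras and elementary components of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satriano and Staal obtained elementary components of Hilbert schemes of points from the higher Galois closures $G^{(n)}(A)$ of square-zero algebras $A$, and asked which other algebras can be used. In this paper, we answer their question for every level algebra, and so for every graded Gorenstein algebra, once $n$ exceeds an explicit bound: $G^{(n)}(A)$ has trivial negative tangents unless $A$ is generated by one element, in which case it is smoothable. We prove the same for every local algebra whose maximal ideal has cube zero. For truncated coordinate rings of reduced projective schemes our bound depends only on the socle degree, so the result also applies to the ordinary Galois closure.
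\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hilbert scheme of points on a smooth connected surface is irreducible \cite{Fog68}, but in higher dimension it has further components \cite{Iar72}. Their study reduces to that of the \emph{\bfseries elementary components}, whose points are subschemes with one-point support. The first non-trivial examples are due to Iarrobino and Emsalem \cite{IE78}; later constructions include \cite{Sha90,Hui17,Jel19,SS23,Sza23,GGGL25}. Much of the recent work relies on a criterion of Jelisiejew \cite{Jel19}: an algebra with \emph{\bfseries trivial negative tangents} lies only on elementary components.

Satriano and Staal \cite{SS24} found that such algebras arise from the Galois closure of Bhargava and Satriano \cite{BS14}. Let $\kk$ be an algebraically closed field of characteristic $0$, and let $(A,\fmm)$ be a local $\kk$-algebra of finite rank $d$ and embedding dimension $m$. For $f\in A$, write $f^{(j)}\in A^{\otimes n}$ for $f$ placed in the $j$th factor. The \emph{\bfseries higher Galois closure} of $A$ is
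\begin{equation}\label{eqn:def}
G^{(n)}(A)=A^{\otimes n}\big/\bigl(f^{(1)}+\dots+f^{(n)}\mid f\in\fmm\bigr).
\end{equation}
It defines a point of $\hilb^{pts}(\bbA^{m(n-1)})$, and for $n=d$ it is the Galois closure $G(A/\kk)$ of \cite{BS14}. The same quotient appears in the theory of Weyl modules as the symmetric coinvariant algebra \cite{FL04,Kuw04}.

The main theorem of \cite{SS24} concerns the algebras $A_m=\kk[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$. It shows that $G^{(n)}(A_m)$ has trivial negative tangents when $m\geq2$ and $n\geq4$, and when $m\geq3$ and $n=3$. Question 1.11 of that paper asks for which $A$ and $n$ the same holds. To our knowledge, the only information for other $A$ is the list of computer calculations in \cite[Table 3]{SS24}, where $d,n\leq6$.

In what follows, graded algebras are generated in degree $1$. A finite graded algebra $A=A_0\oplus\dots\oplus A_s$ with $A_s\neq0$ is \emph{\bfseries level} of socle degree $s$ if $\Soc(A)=A_s$. The square-zero algebras above are exactly the level algebras of socle degree $1$; from now on, a subscript on $A$ denotes a graded piece. Every graded Gorenstein algebra, and in particular every graded complete intersection, is level. Our main result treats all socle degrees.

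\begin{theorem}\label{thm:level}
Let $A$ be a level algebra of rank $d$, embedding dimension $m$, and socle degree $s\geq1$. If $n\geq(s+1)(d+4s)$, then the following are equivalent:
\begin{enumerate}
\item\label{it:tnt} $G^{(n)}(A)$ has trivial negative tangents,
\item\label{it:elem} every irreducible component of $\hilb^{pts}(\bbA^{m(n-1)})$ containing $G^{(n)}(A)$ is elementary,
\item\label{it:nonsm} $G^{(n)}(A)$ is not smoothable,
\item\label{it:m} $m\geq2$.
\end{enumerate}
\end{theorem}

The bound in Theorem \ref{thm:level} exceeds $d$, so it says nothing about $G(A/\kk)$ itself. For a large class of level algebras, we remove the dependence on $d$.

\begin{theorem}\label{thm:cones}
Let $Z$ be a reduced closed subscheme of a projective space with at least two points, let $\kk[Z]$ be its homogeneous coordinate ring, and let $A=\kk[Z]/\kk[Z]_{>s}$ with $s\geq1$. If $n\geq(s+1)(5s+1)$, then $G^{(n)}(A)$ has trivial negative tangents.

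In particular, if $A$ has rank at least $(s+1)(5s+1)$, then every irreducible component of the Hilbert scheme containing $G(A/\kk)$ is elementary.
\end{theorem}

If $\dim Z\geq2$, then $A$ has rank at least $\binom{s+3}{3}$, so the last hypothesis holds for all $s\geq25$. It holds for $\kk[x_1,\dots,x_m]/(x_1,\dots,x_m)^{s+1}$ for all but finitely many pairs $(m,s)$ with $m\geq3$.

When $\fmm^3=0$, the algebra $A$ is isomorphic to its associated graded algebra, and we can drop the level hypothesis.

\begin{theorem}\label{thm:cube}
Let $(A,\fmm)$ be a local $\kk$-algebra of rank $d\geq2$ with $\fmm^3=0$. If $n\geq3d^2$, then conditions \ref{it:tnt}--\ref{it:m} of Theorem \ref{thm:level} are equivalent.
\end{theorem}

\begin{remark}
Our bounds on $n$ are not sharp: for $s=1$, Theorem \ref{thm:cones} requires $n\geq12$, whereas \cite{SS24} requires only $n\geq4$. The behaviour for small $n$ is irregular. For instance, by \cite[Table 3]{SS24}, the closures of $\kk[x,y]/(x^2,y^2)$ have trivial negative tangents for $n=3,5,6$, but not for $n=4$.
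\end{remark}

Let us describe the method. As in \cite{SS24}, we test a tangent vector against syzygies whose degree grows with $n$. We construct these by splitting the $n$ tensor factors into small groups, which we call blocks. Each splitting gives a linear condition to which the blocks contribute additively, so comparing two splittings gives a condition that involves only $A$. In the Gorenstein case, we obtain blocks of coprime sizes from the linear forms $a$ with $a^s=0$; such forms exist precisely when $m\geq2$.

We are not able to treat non-level algebras of socle degree at least $3$ in general (see Remark \ref{rmk:nonlevel}), nor non-graded algebras. The following therefore remains open.

\begin{question}
Let $A$ be a finite local $\kk$-algebra of embedding dimension at least $2$. Does $G^{(n)}(A)$ lie only on elementary components for all sufficiently large $n$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

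\subsection{Review of trivial negative tangents}

Let $R$ be a standard graded polynomial ring and $J$ a homogeneous ideal of finite colength. Then $R/J$ has trivial negative tangents if every homogeneous $R$-linear map $J\to R/J$ of negative degree is a $\kk$-linear combination of the partial derivatives. This is equivalent to $T^1(R/J)_{<0}=0$, so it does not depend on the presentation; see \cite[\S2.1]{SS24}.

\begin{theorem}[{\cite[Theorem 1.2]{Jel19}}]\label{thm:jel}
If $R/J$ has trivial negative tangents, then every irreducible component of the Hilbert scheme of points containing it is elementary.
\end{theorem}

We fix a finite graded algebra $A$ of rank $d$ and top degree $s\geq1$. Put $W=A_1$ and $S=\Sym W$, and write $A=S/I$. Computing $\operatorname{Tor}^S(A,\kk)$ with the Koszul complex shows that $I$ has generators in degrees at most $s+1$ and relations in degrees at most $s+2$. For $\xi\in W^*$, let $\partial_\xi$ be the derivation of $S$ extending $\xi$. A linear functional has \emph{degree $r$} if it vanishes outside degree $r$. We write $\varepsilon\colon A\to\kk$ for the augmentation.

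\begin{lemma}\label{l:level}
Let $c\colon I\to A$ be $S$-linear of degree $-k<0$. If $c(a^{s+k})=0$ for general $a\in W$, then $c(I)\cap A_s=0$. If moreover $A$ is level, then $c=0$.
\end{lemma}
\begin{proof}
We have $c(I)\cap A_s=c(S_{s+k})$, and $S_{s+k}$ is spanned by powers of general linear forms. For the second statement, every non-zero ideal of $A$ meets the socle.
\end{proof}

\subsection{Galois closures and their invariants}

We refer to tensor factors as \emph{slots}. For a finite set $X$ of slots, let $\fS_X$ be its symmetric group and put $p_X(f)=\sum_{j\in X}f^{(j)}$. We abbreviate $p_{[n]}$ to $p$, where $[n]=\{1,\dots,n\}$.

In \cite{BS14,SS24}, the Galois closure of a local algebra is cut out by the elementary symmetric functions of $f^{(1)},\dots,f^{(n)}$ for $f\in\fmm$. By Newton's identities, this agrees with \eqref{eqn:def}. Thus $G:=G^{(n)}(A)=R/J$, where
\[
R=S^{\otimes n},\qquad J_0=\ker(R\to A^{\otimes n}),\qquad J=J_0+\bigl(p(f)\mid f\in S_+\bigr).
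\]
We write $\partial_\xi^{(j)}$ for $\partial_\xi$ acting in the $j$th slot.

\begin{lemma}\label{l:invariants}
Let $[n]=Q\sqcup N$. The natural map $A^{\otimes Q}\to G^{\fS_N}$ is surjective, and its kernel is generated by $\fS_Q$-invariant elements of degree greater than $|N|$.
\end{lemma}
\begin{proof}
Fix a homogeneous basis of $\fmm$. The ring $\Gamma=(A^{\otimes N})^{\fS_N}$ has a basis of orbit sums, indexed by the multisets $\{f_1,\dots,f_h\}$ of basis elements with $h\leq|N|$. The product $p_N(f_1)\cdots p_N(f_h)$ is a non-zero multiple of the corresponding orbit sum, plus a combination of orbit sums of smaller multisets. Hence $p_N$ induces a surjection $\Sym(\fmm)\to\Gamma$ whose kernel $\mathfrak a$ lies in degrees greater than $|N|$. By averaging,
\[
G^{\fS_N}=(A^{\otimes Q}\otimes\Gamma)\big/\bigl(p_Q(f)+p_N(f)\mid f\in\fmm\bigr).
\]
This is the quotient of $A^{\otimes Q}$ by the ideal generated by the image of $\mathfrak a$ under $f\mapsto-p_Q(f)$.
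\end{proof}

The group $\fS_{[n]}$ acts on $\Hom_R(J,G)$ by conjugation. We call $\varphi\in\Hom_R(J,G)$ \emph{\bfseries $Q$-symmetric} if $|Q|\leq s+1$ and $\varphi$ is fixed by $\fS_{[n]\setminus Q}$. The following reduction is of a kind familiar from representation stability \cite{CEF15}.

\begin{lemma}\label{l:normal-form}
Let $e\geq1$ and $n\geq2s+3$.
\begin{enumerate}
\item The space $\Hom_R(J,G)_{-e}$ is spanned by maps that are $Q$-symmetric for some $Q$.
\item Let $\varphi$ be $Q$-symmetric of degree $-e$. There are linear maps of degree $-e$
\[
\psi\colon S_+\to A^{\otimes Q}\qquad\text{and}\qquad c\colon I\to A^{\otimes Q}\otimes A,
\]
with $c$ being $S$-linear for the action on the last factor, such that $\psi(f)$ represents $\varphi(p(f))$, and $c(f)$ represents $\varphi(f^{(j)})$ when its last factor is placed in any slot $j\notin Q$. For $j\in Q$, the element $\varphi(f^{(j)})$ lies in the image of $A^{\otimes Q}$.
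\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $J$ is generated by elements $f^{(j)}$ and $p(f)$ of degree at most $s+1$. Evaluation on these embeds $\Hom_R(J,G)_{-e}$ equivariantly in a direct sum of copies of $\kk^n\otimes G_{\leq s}$ and $G_{\leq s}$. A monomial of degree at most $s$ involves at most $s$ slots, so this direct sum is spanned by vectors fixed by subgroups $\fS_{[n]\setminus Q}$ with $|Q|\leq s+1$. Every subrepresentation is also a quotient, and (i) follows.

For (ii), Lemma \ref{l:invariants} gives $\psi$ and the last assertion. If $j\notin Q$, then $\varphi(f^{(j)})$ is fixed by the permutations of the complement of $Q\cup\{j\}$, so it lifts to $A^{\otimes Q}\otimes A$. Choose homogeneous lifts for the minimal generators $f$ of $I$. The map $A^{\otimes Q}\otimes A\to G$ is injective in degrees at most $s+1$, since $s+1\leq n-|Q|-1$. The lifts therefore satisfy the relations of $I$ and define $c$. By symmetry, the same $c$ works for every $j\notin Q$.
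\end{proof}

\section{Syzygies of higher Galois closures}\label{sec:blocks}

\subsection{Blocks}

Fix $a,b\in W$ and a variable $t$ of degree $0$, and put
\[
\ell=ta+b,\qquad w=(1-\ell)^{-1}=\sum_{i\geq0}\ell^i,\qquad P=\sum_{i\geq1}\frac{p(\ell^i)}{i}.
\]
Each homogeneous component of these series is a polynomial in $t$, and we apply graded maps to them componentwise and $\kk[t]$-linearly. For a rational function of $t$, we write $\deg_t$ for the degree of the numerator minus that of the denominator, with $\deg_t0=-\infty$. A bar denotes the image under $S^{\otimes X}\to A^{\otimes X}$.

\begin{definition}
A \emph{\bfseries block} $\beta=(X,N,y,v)$ consists of a finite set $X$ of slots, a subset $N\subseteq X$, a homogeneous element $y\in S^{\otimes X}$, and a homogeneous functional $v$ on $A^{\otimes X}/(p_X(f)\mid f\in\fmm)$, such that
\[
\deg v-\deg y\geq|N|.
\]
Its \emph{size} is $|\beta|=|X|$, and its \emph{series} is $Y=y\prod_{j\in X\setminus N}w^{(j)}$. The block is \emph{\bfseries tight} if $v(Y)\neq0$ and $\deg_tv(Y)=\deg_t\ol Y$.
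\end{definition}

Blocks on disjoint sets of slots can be multiplied, by taking unions of the sets and tensor products of the elements and functionals. A product of tight blocks is tight.

Fix a graded linear projection $\pr\colon S\to I$. For $\varphi\in\Hom_R(J,G)$, define a linear map $\hat\varphi\colon R\to G$ by
\[
\hat\varphi\Bigl(\prod_jf_j^{(j)}\Bigr)=\sum_j\varphi\bigl(\pr(f_j)^{(j)}\bigr)\prod_{i\neq j}f_i^{(i)}.
\]
If some $f_j$ lies in $I$, then only the $j$th term survives. Hence $\hat\varphi=\varphi$ on $J_0$. Moreover, $\hat\varphi$ satisfies the Leibniz rule on products of elements that involve disjoint sets of slots. In the same way, a map $c\colon I\to A$ gives $\hat c\colon S^{\otimes X}\to A^{\otimes X}$, by applying $c\circ\pr$ in one slot at a time and summing.

The next result says that every block gives syzygies. The identity used in its proof is the one underlying Tanisaki's relations \cite{Tan82,GP92}.

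\begin{proposition}\label{prop:syzygy}
Let $\varphi\colon J\to G$ be $R$-linear of degree $-e<0$, and let $([n],N,y,v)$ be a block with series $Y$. There is a linear functional $L$ on $A^{\otimes n}$, depending only on $\varphi$ and $v$, such that
\[
v\bigl(\hat\varphi(Y)-\varphi(P)Y\bigr)=L(\ol Y).
\]
\end{proposition}
\begin{proof}
The map $v\circ(\hat\varphi-\varphi)$ is a functional of degree $h=\deg v+e$ on $J/J_0\subseteq A^{\otimes n}$. Extend it to a functional $L$ of degree $h$ on $A^{\otimes n}$. Since $\exp(-P)=\prod_{j=1}^n(1-\ell^{(j)})$, we have
\[
y\prod_{j\in N}(1-\ell^{(j)})=\exp(-P)\,Y\equiv Y-PY\pmod{J^2}.
\]
The left side vanishes in degree $h$, because $h>\deg y+|N|$. So the component $Y_h$ has coefficients in $J$, and $\varphi(Y_h)=\varphi((PY)_h)$ as $\varphi(J^2)=0$. Therefore
\[
L(\ol Y)=v\bigl(\hat\varphi(Y_h)-\varphi(Y_h)\bigr)=v\bigl(\hat\varphi(Y)-\varphi(P)Y\bigr).\qedhere
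\]
\end{proof}

\subsection{Three families of blocks}

\begin{example}[Power blocks]\label{eg:power}
Let $\lambda\in A_i^*$ with $i\geq1$. Take $X=[i+1]$, $N=X\setminus\{1\}$, and $y=1$. Averaging over $\fS_N$ and applying Lemma \ref{l:invariants}, we obtain a functional $v$ of degree $i$ on $G^{(i+1)}(A)$ with $v(f^{(1)})=\lambda(f)$. This gives a block of size $i+1$ with
\[
Y=w^{(1)}\qquad\text{and}\qquad v(Y)=\lambda(\ell^i).
\]
\end{example}

\begin{example}[Wedge blocks]\label{eg:wedge}
Let $\omega$ be an alternating bilinear form on $A_s$ and let $x\in W$. Take $X=[2s+1]$, $N=X\setminus\{1,2\}$, and $y=x^{(2)}$. Since $2s=|N|+1$, Lemma \ref{l:invariants} shows that the kernel of $A_s\otimes A_s\to G^{(2s+1)}(A)$ consists of symmetric tensors. So there is a functional $v$ of degree $2s$ with $v(f^{(1)}g^{(2)})=\omega(f,g)$ for $f,g\in A_s$. This gives a block of size $2s+1$ with
\[
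Y=w^{(1)}(xw)^{(2)},\qquad\deg_t\ol Y\leq2s-1,\qquad v(Y)=\omega(\ell^s,x\ell^{s-1}).
\]
\end{example}

\begin{example}[Determinant blocks]\label{eg:det}
Let $C\subseteq A$ be a graded subalgebra of rank $\delta$ containing $a$ and $b$, and let $\pi\colon A\to C$ be a retraction of graded algebras. One may always take $C=A$. Let $X=[\delta]$ and
\[
v(f_1\otimes\dots\otimes f_\delta)=\det(\pi f_1,\dots,\pi f_\delta),
\]
computed in a homogeneous basis of $C$. Multiplication by a nilpotent element of $C$ has trace $0$, so $v$ kills the ideal generated by the $p_X(f)$. Note also that multiplication by $w$ has determinant $1$. Let $\mu=\mu\circ\pi$ be either $\varepsilon$ or a non-zero functional on $A$ of positive degree. We specify $\ol y$, and obtain $y$ by applying a fixed graded linear section $f\mapsto\tilde f$ of $S\to A$ in each slot.

If $\mu=\varepsilon$, take $N=\varnothing$ and let $\ol y\in C^{\otimes\delta}$ be the alternating tensor with $v(\ol y)=1$. Then $\ol Y=\ol y$, and $v(g^{(1)}Y)=\tr_C(\pi g)/\delta=\varepsilon(g)$ for $g\in A$. We call this the \emph{full determinant block} of $C$. It is tight.

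If $\deg\mu>0$, take $N=\{1\}$ and $\ol y=1\otimes y_\mu$, where $y_\mu\in C^{\otimes(\delta-1)}$ is the unique alternating tensor with $v(g\otimes y_\mu)=\mu(g)$ for all $g$. Then $\deg v-\deg y=\deg\mu\geq|N|$. Since $w$ has determinant $1$, we have $\ol Y=1\otimes y_{\mu'}$, where $\mu'(g)=\mu((1-\ell)g)$.

In both cases, $\deg v-\deg y=\deg\mu$, and
\begin{equation}\label{eqn:det}
v(g^{(1)}Y)=\mu\bigl((1-\ell)g\bigr),\qquad
\deg_t\ol Y=\begin{cases}1&\text{if }\mu(aA)\neq0,\\0&\text{if }\mu(aA)=0.\end{cases}
\end{equation}
\end{example}

\section{Trivial negative tangents for Galois closures}\label{sec:tnt}

Until \S\ref{sub:m1}, we assume that $m\geq2$ and that $A$ and $n$ satisfy the hypotheses of Theorem \ref{thm:level}, \ref{thm:cones}, or \ref{thm:cube}. In particular $n\geq2s+3$. In Theorem \ref{thm:cones}, a general linear form is a non-zerodivisor on $\kk[Z]$, so $A$ is level; also $\dim A_s\geq2$, as $Z$ has two points. In Theorem \ref{thm:cube}, if $A$ is level, then $3d^2\geq(s+1)(d+4s)$ and we are in the setting of Theorem \ref{thm:level}. Thus there are three cases: $A$ is level with $\dim A_s\geq2$; $A$ is Gorenstein; or $s=2$ and $A$ has a socle element of degree $1$.

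Fix a $Q$-symmetric map $\varphi\colon J\to G$ of degree $-e<0$, with $c$ and $\psi$ as in Lemma \ref{l:normal-form}. A functional $\mu$ of degree $r$ on $A^{\otimes Q}$ gives an $S$-linear map
\[
c_\mu=(\mu\otimes\id)\circ c\colon I\to A\qquad\text{of degree }-k,\text{ where }k=r+e.
\]
The main step is the following, which we prove in \S\S\ref{sub:compare}--\ref{sub:socle}.

\begin{proposition}\label{prop:step}
Suppose that $c_\mu=0$ for all $\mu$ of degree less than $r$, and let $\mu$ have degree $r$. If $k\geq2$, then $c_\mu=0$. If $k=1$, then $c_\mu=\partial_\xi$ for some $\xi\in W^*$.
\end{proposition}

\subsection{Comparing blocks}\label{sub:compare}

Keep the hypothesis of Proposition \ref{prop:step}. By linearity, we may assume that $\mu$ is \emph{pure}, meaning that $\mu=\bigotimes_{i\in Q}\mu_i$ with each $\mu_i$ equal to $\varepsilon$ or non-zero of positive degree. Put
\[
D_a=\#\{i\in Q\mid\mu_i(aA)\neq0\},\qquad\text{so that }D_a\leq r<k.
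\]
For each $i\in Q$, form a determinant block for $\mu_i$ whose first slot is $i$, using disjoint sets of slots. We take $C=A$, except in the setting of Theorem \ref{thm:cones}.

In that setting we will have $b=0$ and $a$ general. Since $Z$ is reduced, $A_j^*$ is spanned by evaluations at non-zero points of the affine cone over $Z$. So we may assume that $\mu_i$ is evaluation at such a point $q$, in a single degree. We then take $C=\kk[a]$, of rank $s+1$, with the retraction $\pi(f)=f(q)\,a^j/a(q)^j$ for $f\in A_j$.

Let $(X_0,N_0,y_0,v_0)$ be the product of these blocks and $Y_0$ its series. By \eqref{eqn:det},
\begin{equation}\label{eqn:probe}
\deg_t\ol Y_0=D_a,\qquad v_0(gY_0)=\mu(g)\quad\text{for }g\in(A^{\otimes Q})_{\geq r}.
\end{equation}
Let $n'=n-|X_0|$ be the number of remaining slots. Then $n'\geq4s(s+1)$ in the settings of Theorems \ref{thm:level} and \ref{thm:cones}, and $n'\geq3d(d-1)$ in that of Theorem \ref{thm:cube}.

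By Lemma \ref{l:normal-form}, the restriction of $\hat\varphi$ to $S^{\otimes X_0}$ lifts to a graded linear map into $A^{\otimes X_0}$. Fix such a lift and put
\[
\alpha=v_0\bigl(\hat\varphi(Y_0)-\psi(P)Y_0\bigr)\in\kk[t].
\]
Since $\deg v_0-\deg y_0=r$, this is the value at $\ell$ of a form of degree $k$ determined by $y_0$ and $v_0$.

\begin{lemma}\label{l:split}
For every block on the remaining $n'$ slots, with functional $v$ and series $Y$, we have
\[
\alpha\,v(Y)+v(\hat c_\mu Y)=L(\ol Y_0\otimes\ol Y),
\]
where the linear functional $L$ depends only on $\varphi$ and $v_0\otimes v$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:syzygy} to the product block, and expand $\hat\varphi(Y_0Y)=\hat\varphi(Y_0)Y+Y_0\hat\varphi(Y)$. The first summand and the term $-\varphi(P)Y_0Y$ together contribute $\alpha\,v(Y)$. By hypothesis, $c=\sum_gg\otimes c_g$, where $g$ runs over a homogeneous basis of $(A^{\otimes Q})_{\geq r}$. The slots of $Y$ lie outside $Q$, so $\hat\varphi(Y)=\sum_gg\,\hat c_g(Y)$. By \eqref{eqn:probe}, the second summand contributes $\sum_g\mu(g)\,v(\hat c_gY)=v(\hat c_\mu Y)$.
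\end{proof}

Define the \emph{\bfseries slope} of a tight block $\beta$ to be
\[
\rho(\beta)=\frac{v(\hat c_\mu Y)}{|\beta|\,v(Y)}\in\kk(t).
\]

\begin{lemma}\label{l:compare}
The following hold.
\begin{enumerate}
\item\label{it:sum} If $\beta_1,\dots,\beta_h$ are tight blocks whose sizes sum to $n'$, then
\[
\deg_t\Bigl(\alpha+\sum_i|\beta_i|\,\rho(\beta_i)\Bigr)\leq D_a.
\]
\item\label{it:two} If $\beta$ and $\beta'$ are tight, and $n'-|\beta||\beta'|$ is a sum of sizes of tight blocks, then
\[
\deg_t\bigl(\rho(\beta)-\rho(\beta')\bigr)\leq D_a.
\]
\end{enumerate}
If $b=0$, then the expressions inside $\deg_t$ in \ref{it:sum} and \ref{it:two} vanish.
\end{lemma}
\begin{proof}
For \ref{it:sum}, apply Lemma \ref{l:split} to the product of the $\beta_i$. The right side has $t$-degree at most $D_a+\deg_t\ol Y=D_a+\deg_tv(Y)$. Now divide by $v(Y)$ and use the Leibniz rule. For \ref{it:two}, fill $|\beta||\beta'|$ slots either with copies of $\beta$ or with copies of $\beta'$, fill the other slots in the same way both times, and subtract the two instances of \ref{it:sum}. If $b=0$, then $\alpha$ and all slopes lie in $\kk t^k$, while $k>D_a$.
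\end{proof}

To verify the hypothesis of \ref{it:two}, we use Sylvester's theorem: if $n_1$ and $n_2$ are coprime, then every integer at least $(n_1-1)(n_2-1)$ is a non-negative integer combination of them.

\subsection{The case where \texorpdfstring{$A$ is level and $\dim A_s\geq2$}{A is level of type at least two}}\label{sub:type2}

Take $b=0$ and $a$ general. The power block of any $\Phi\in A_s^*$ with $\Phi(a^s)\neq0$ is tight of size $s+1$, with slope
\[
\frac{t^k}{s+1}\cdot\frac{\Phi(c_\mu(a^{s+k}))}{\Phi(a^s)}.
\]
Choose independent $\Phi_1,\Phi_2\in A_s^*$ and put $\omega=\Phi_1\wedge\Phi_2$. The rational function $\Phi_1(a^s)/\Phi_2(a^s)$ is not constant, so its derivative at $a$ in some direction $x$ is non-zero. This says that $\omega(a^s,xa^{s-1})\neq0$, so the corresponding wedge block is tight of size $2s+1$. Every integer at least $2s^2$ is therefore a sum of sizes of tight blocks. As
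\[
n'\geq4s(s+1)\geq2s^2+(s+1)(2s+1),
\]
Lemma \ref{l:compare} shows that all these blocks have the same slope.

Comparing the power blocks, we find a rational function $\chi$ on $W$, homogeneous of degree $k$, with
\begin{equation}\label{eqn:chi}
c_\mu(a^{s+k})=\chi(a)\,a^s.
\end{equation}
The common slope is $t^k\chi(a)/(s+1)$. Differentiating \eqref{eqn:chi} in the direction $x$ gives
\[
c_\mu(xa^{s+k-1})\equiv\frac{s}{s+k}\,\chi(a)\,xa^{s-1}\pmod{\kk a^s}.
\]
Hence the slope of the wedge block is
\[
\frac{t^k}{2s+1}\cdot\frac{\omega\bigl(c_\mu(a^{s+k}),xa^{s-1}\bigr)+\omega\bigl(a^s,c_\mu(xa^{s+k-1})\bigr)}{\omega(a^s,xa^{s-1})}
=\frac{(2s+k)\,t^k\chi(a)}{(2s+1)(s+k)}.
\]
Since $(2s+1)(s+k)-(s+1)(2s+k)=s(k-1)$, equating the two slopes gives $(k-1)\chi=0$. If $k\geq2$, then $c_\mu=0$ by Lemma \ref{l:level}.

Now let $k=1$. We claim that $\chi$ is a linear form. When the blocks in \S\ref{sub:compare} are built from $C=A$, the data $y_0,v_0$ do not depend on $a$, so $\alpha/t$ is linear in $a$. Lemma \ref{l:compare}\ref{it:sum} gives $\alpha=-n't\chi(a)/(s+1)$, and the claim follows. In the setting of Theorem \ref{thm:cones}, evaluate \eqref{eqn:chi} at two non-proportional points $q,q'$ of the cone over $Z$. Both $\chi(a)a(q)^s$ and $\chi(a)a(q')^s$ are polynomials in $a$, so $\chi$ is a polynomial, and the claim follows again. With $\xi=\chi/(s+1)$, the map $c_\mu-\partial_\xi$ kills $a^{s+1}$, so it vanishes by Lemma \ref{l:level}. This proves Proposition \ref{prop:step} in this case.

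\subsection{The case where \texorpdfstring{$A$}{A} is Gorenstein}\label{sub:gor}

Let $\Phi$ span $A_s^*$, so that $(f,g)\mapsto\Phi(fg)$ is a perfect pairing on $A$. Put $F(x)=\Phi(x^s)$ for $x\in W$. If $F$ were a power of a linear form, then the kernel of that form would pair to zero with $A_{s-1}$, which is impossible as $m\geq2$. So a general two-dimensional subspace $\Pi\subseteq W$ contains two non-proportional zeros $a_1,a_2$ of $F$. Moreover, at every non-zero $a\in\Pi$ with $F(a)=0$, the order of $F|_\Pi$ equals the multiplicity of $F$.

Call a pure functional $\mu$ \emph{adapted} if each of its factors of degree $1$ vanishes at $a_1$ or at $a_2$. Adapted functionals span the functionals of degree $r$, and they satisfy $D_{a_1}+D_{a_2}\leq r$. Since $2k-r>k$, we obtain the following.

\begin{lemma}\label{l:two-points}
Let $\mu$ be adapted. A form of degree $k$ on $\Pi$ that vanishes to order at least $k-D_{a_i}$ at $a_i$, for $i=1,2$, is zero.\qed
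\end{lemma}

Let $a,b$ be any basis of $\Pi$ with $F(a)=0$. For a non-zero form $H$ on $\Pi$, we have $\ord_aH=\deg H-\deg_tH(\ell)$. Let $u$ be the largest integer with $a^u\neq0$ in $A$, so $1\leq u\leq s-1$. As the pairing is perfect, $F(ta+x)$ has $t$-degree $u$ for general $x\in W$. Thus $F$ has multiplicity $s-u$ at $a$, and by the choice of $\Pi$,
\[
\Phi(a^ub^{s-u})\neq0.
\]
For $u\leq i\leq s$, define $\lambda_i\in A_i^*$ by $\lambda_i(f)=\Phi(b^{s-i}f)$, and let $\beta_i$ be its power block. Both $\ol w$ and $\lambda_i(\ell^i)$ have $t$-degree $u$, so $\beta_i$ is tight. In particular, there are tight blocks of sizes $s$ and $s+1$. Since $n'\geq s(s-1)+s(s+1)$, Lemma \ref{l:compare}\ref{it:two} applies to $\beta_{i-1}$ and $\beta_i$ for $u<i\leq s$.

Put $\Phi'=\Phi\circ c_\mu$ on $S_{s+k}$, and $F'(x)=\Phi'(x^{s+k})$ for $x\in W$.

\begin{lemma}\label{l:order}
Suppose that $F'|_\Pi\neq0$, and let $u'=\deg_tF'(\ell)$. Then either $u'-u\leq D_a$, or $k=1$ and $u'=u+1$.
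\end{lemma}
\begin{proof}
Assume $u'-u>D_a$; in particular $u'>u$. Since $c_\mu$ is $S$-linear, the functional
\[
f\mapsto\lambda_i(\hat c_\mu f)-\Phi'(b^{s-i}f)
\]
on $S_{i+k}$ vanishes on $I$. It therefore factors through $A$, so its value on $\ell^{i+k}$ has $t$-degree at most $u$. On the other hand, $\Phi'(b^{s-i}\ell^{i+k})$ has $t$-degree at most $u'$, and its coefficient of $t^{u'}$ is $\binom{i+k}{u'}\Phi'(a^{u'}b^{s+k-u'})$. Expanding at $t=\infty$ and using $(i+1)\binom iu=(u+1)\binom{i+1}{u+1}$, we obtain
\[
\rho(\beta_i)=\gamma\,\theta_i\,t^{u'-u}+\text{lower terms},\qquad\theta_i=\binom{i+k}{u'}\Big/\binom{i+1}{u+1},
\]
where $\gamma\neq0$ does not depend on $i$. By Lemma \ref{l:compare}\ref{it:two}, every $\theta_i$ equals $\theta_s$, which is non-zero. The equation $\theta_{i-1}=\theta_i$ reads $(i+k-u')(i+1)=(i+k)(i-u)$, that is,
\begin{equation}\label{eqn:arith}
(u'-u-1)(i+1)=(k-1)(u+1)\qquad\text{for }u<i\leq s.
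\end{equation}
If $k=1$, this gives $u'=u+1$. If $k\geq2$, then \eqref{eqn:arith} holds for at most one value of $i$, so $u=s-1$. Then $s+1$ divides $(k-1)s$, whence $k\geq s+2$. This is impossible, because $c_\mu\neq0$ has degree $-k$ and $I$ is generated in degrees at most $s+1$.
\end{proof}

Let $\chi=F'/F$. If $F'|_\Pi\neq0$, then $\chi|_\Pi$ has order $k-(u'-u)$ at $a$. By Lemma \ref{l:order}, this is non-negative at every zero $a$ of $F|_\Pi$. So $\chi|_\Pi$ is a form of degree $k$.

If $k=1$, then, as $\Pi$ is general, $\chi$ is a linear form on $W$. Equation \eqref{eqn:chi} holds, and Lemma \ref{l:level} gives $c_\mu=\partial_\xi$ with $\xi=\chi/(s+1)$.

If $k\geq2$, then $\chi|_\Pi$ vanishes to order at least $k-D_{a_i}$ at $a_i$. By Lemma \ref{l:two-points}, we have $F'|_\Pi=0$ for adapted $\mu$, hence for all $\mu$ of degree $r$ by linearity. As $\Pi$ is general, $F'=0$, and $c_\mu=0$ by Lemma \ref{l:level}. This proves Proposition \ref{prop:step} in the Gorenstein case.

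\subsection{The case where \texorpdfstring{$s=2$ and $A$}{s=2 and A} is not level}\label{sub:socle}

Here $K=W\cap\Soc(A)$ is a non-zero proper subspace of $W$, and $d\geq4$. Fix $0\neq z\in K$. Take $b=0$ and any $a\notin\kk z$, and choose $\eta\in W^*$ with $\eta(z)=1$ and $\eta(a)=0$. The subalgebra $C_\eta=\kk\oplus\ker\eta\oplus A_2$ contains $a$ and is complementary to the ideal $\kk z$, so it is a retract of $A$.

The full determinant blocks of $A$ and $C_\eta$ are tight, of sizes $d$ and $d-1$. The power block of any $\Phi\in A_2^*$ with $\Phi(a^2)\neq0$ is tight, of size $3$. Since $n'\geq3d(d-1)$, Lemma \ref{l:compare} shows that all of these have a common slope $\rho$, and that $\alpha=-n'\rho$. In particular,
\begin{equation}\label{eqn:cube-top}
t^kc_\mu(a^{k+2})=3\rho\,a^2\qquad\text{for general }a.
\end{equation}

To compute $\rho$, put $\Theta(f)=(1-\ell)\,\hat c_\mu(w\tilde f)$ for $f\in A$. Expanding the determinant and using $\det w=1$, we see that the full determinant block of a retract $(C,\pi)$ has $v(\hat c_\mu Y)=\tr(\pi\Theta|_C)$. Subtracting the values for $A$ and $C_\eta$, and using $\eta(aA)=0$, we get
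\begin{equation}\label{eqn:cube-slope}
\rho=d\rho-(d-1)\rho=\eta(\Theta z)=t^k\,\eta\bigl(c_\mu(za^k)\bigr).
\end{equation}
If $k\geq2$, then $c_\mu(za^k)=a^{k-1}c_\mu(za)\in aA$, so $\rho=0$. If $k=1$, then $\mu=\varepsilon^{\otimes Q}$ and $\rho=\tr(\Theta)/d=t\xi(a)$ for a linear form $\xi$. After subtracting $\sum_j\partial_\xi^{(j)}$ from $\varphi$, we have $c_\mu(S_3)=0$ by \eqref{eqn:cube-top}, and then \eqref{eqn:cube-top} shows that the new linear form vanishes. So in all cases we may assume that $\rho=\alpha=0$ for all $a$ and $\eta$, and we must prove that $c_\mu=0$.

By \eqref{eqn:cube-top} and Lemma \ref{l:level}, the homogeneous ideal $c_\mu(I)$ meets $A_2$ trivially. Hence
\[
c_\mu(I)=c_\mu(I_{k+1})\subseteq K.
\]
As $I$ is generated in degrees at most $3$, we may assume $k\leq2$. Fill the $n'$ slots with the power block of an arbitrary $\lambda\in W^*$, which need not be tight, and with full determinant blocks of $A$ and $C_\eta$. Since $\rho=\alpha=0$, Lemma \ref{l:split} becomes
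\begin{equation}\label{eqn:cube-low}
t^{k+1}\lambda\bigl(\hat c_\mu(a^{k+1})\bigr)=L(\ol Y_0\otimes\ol w\otimes\ol y),
\end{equation}
where $\ol y$ comes from the full determinant blocks. For fixed $\eta$, neither $L$ nor $\ol y$ depends on $a\in\ker\eta$.

Suppose $k=2$. The right side of \eqref{eqn:cube-low} has $t$-degree at most $D_a+2$, so $c_\mu(a^3)=0$ whenever $D_a=0$. If $r=0$, this gives $c_\mu(S_3)=0$. If $r=1$, then $\mu$ has a single factor $\zeta$ of degree $1$, and by linearity we may assume $\zeta(z)=1$. We have $D_a=0$ for $a\in\ker\zeta$, so $c_\mu$ kills $\Sym^3(\ker\zeta)$. Also $c_\mu(zS_2)=Wc_\mu(zW)\subseteq WK=0$. So again $c_\mu(S_3)=0$, and therefore $c_\mu=0$.

Suppose $k=1$. Then $\ol Y_0=\ol y_0$ does not depend on $a$. The coefficient of $t^2$ in \eqref{eqn:cube-low} shows that the restriction of $\lambda\circ\hat c_\mu$ to $\Sym^2(\ker\eta)$ factors through $A_2$. Thus $c_\mu$ kills $I\cap\Sym^2(\ker\eta)$. Next, letting $\eta$ vary in \eqref{eqn:cube-slope}, we find $c_\mu(za)\in\kk a\cap K$, which is zero for general $a$. Since $I_2=zW\oplus(I\cap\Sym^2(\ker\eta))$, we conclude that $c_\mu=0$. This completes the proof of Proposition \ref{prop:step}.

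\subsection{Tangents of negative degree are trivial}\label{sub:finish}

\begin{proposition}\label{prop:tnt}
Under the assumptions of this section, $G$ has trivial negative tangents.
\end{proposition}
\begin{proof}
By Lemma \ref{l:normal-form}, it suffices to treat a $Q$-symmetric map $\varphi$ of degree $-e<0$. Proposition \ref{prop:step} with $r=0$ shows that, after subtracting $\sum_j\partial_\xi^{(j)}$ for a suitable $\xi$ (zero if $e\geq2$), we have $c_\mu=0$ for $\mu$ of degree $0$. Induction on $r$ then gives $c=0$. We have shown:
\begin{equation}\label{eqn:outside}
\text{for every $Q$-symmetric $\varphi$, there is $\xi$ with }\varphi(f^{(j)})=(\partial_\xi f)^{(j)}\text{ for }f\in I,\ j\notin Q.
\end{equation}

So we may assume that $\varphi(f^{(j)})=0$ for $j\notin Q$. For $i\in Q$, the map
\[
\varphi'=\varphi+\sum_{j\notin Q}(i\ j)\cdot\varphi
\]
is $(Q\setminus\{i\})$-symmetric, and $\varphi'(f^{(i)})=\varphi(f^{(i)})$ for $f\in I$. Applying \eqref{eqn:outside} to $\varphi'$ gives $\varphi(f^{(i)})=(\partial_{\xi_i}f)^{(i)}$ for some $\xi_i$. Subtracting $\sum_{i\in Q}\partial_{\xi_i}^{(i)}$ preserves $Q$-symmetry, so we may assume that $\varphi(J_0)=0$.

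Now $\hat\varphi=0$, and we take its lift in \S\ref{sub:compare} to be zero. All slopes vanish. We prove that $\psi(S_k)=0$ by induction on $k$, the case $k<e$ being trivial. Let $\mu$ be pure of degree $r=k-e$. By induction, all components of $\psi(P)$ have degree at least $r$, so \eqref{eqn:probe} gives
\[
\alpha=-\tfrac1k\,\mu\bigl(\psi(\ell^k)\bigr).
\]
In each of the three cases, the $n'$ slots can be filled with tight blocks, so $\deg_t\alpha\leq D_a$ by Lemma \ref{l:compare}\ref{it:sum}. In the cases of \S\ref{sub:type2} and \S\ref{sub:socle}, this gives $\mu(\psi(a^k))=0$ for general $a$. In the case of \S\ref{sub:gor}, it says that the form $x\mapsto\mu(\psi(x^k))$ on $\Pi$ vanishes to order at least $k-D_{a_i}$ at $a_i$. By Lemma \ref{l:two-points}, this form is zero for adapted $\mu$, hence for all $\mu$. In every case $\psi(x^k)=0$ for general $x$, so $\psi(S_k)=0$. Thus $\varphi=0$.
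\end{proof}

\begin{remark}\label{rmk:nonlevel}
When $\dim A_s\geq2$, the level hypothesis enters only through Lemma \ref{l:level}. For such $A$, it can be replaced in Theorem \ref{thm:level} by the condition that every non-zero homogeneous $S$-linear map $I\to A$ of negative degree has image meeting $A_s$. The maps that our argument does not control in general are those violating this condition, such as a map sending a generator of $I$ to a socle element of degree less than $s$.
\end{remark}

\subsection{The case where \texorpdfstring{$m=1$}{m=1}}\label{sub:m1}

Here the higher Galois closure is a ring studied by Tanisaki and by Garsia and Procesi, and the argument below is their degeneration of a finite orbit. Let $\nu$ be a partition of $n$ with conjugate $\nu'$. Let $T_\nu\subseteq\kk[x_1,\dots,x_n]$ be generated by the elementary symmetric functions $e_i(x_j\mid j\in N)$, where $N\subseteq[n]$ and $|N|\geq i>|N|-\sum_{j>n-|N|}\nu'_j$. Then $T_\nu$ has colength $n!/\prod_i\nu_i!$, see \cite{Tan82,GP92}.

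\begin{proposition}\label{prop:m1}
If $A=\kk[x]/(x^d)$ and $n\geq d$, then $G^{(n)}(A)$ is smoothable.
\end{proposition}
\begin{proof}
Let $\nu$ be the partition of $n$ into $d$ parts differing by at most $1$. For $N\subseteq[n]$ and $h=n-|N|$, we have $\sum_{j>h}\nu'_j=\max(0,n-dh)$. So the generators of $T_\nu$ attached to $N$ have degree greater than $(d-1)h$. In $G$, we have
\[
\prod_{j\in N}(1-x_j)=\prod_{j\notin N}(1-x_j)^{-1},
\]
and the right side vanishes in those degrees. Hence $T_\nu\subseteq J$.

Choose $d$ distinct scalars, and consider the points of $\bbA^n$ in which the $i$th scalar occurs as exactly $\nu_i$ of the coordinates. There are $n!/\prod_i\nu_i!$ such points. Let $J'$ be the ideal of leading forms of the polynomials vanishing on them. It contains each $x_j^d$ and each power sum, so $T_\nu\subseteq J\subseteq J'$. The outer two ideals have the same colength. Thus $J=J'$, which is a flat limit of ideals of reduced schemes.
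\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:level}, \ref{thm:cones}, and \ref{thm:cube}]
In Theorems \ref{thm:level} and \ref{thm:cube}, Proposition \ref{prop:tnt} gives \ref{it:m}$\Rightarrow$\ref{it:tnt}, and Theorem \ref{thm:jel} gives \ref{it:tnt}$\Rightarrow$\ref{it:elem}. Since $G^{(n)}(A)$ has rank greater than $1$, the smoothable component is not elementary, so \ref{it:elem}$\Rightarrow$\ref{it:nonsm}. Proposition \ref{prop:m1} gives \ref{it:nonsm}$\Rightarrow$\ref{it:m}. The first assertion of Theorem \ref{thm:cones} is Proposition \ref{prop:tnt}, and the second follows from Theorem \ref{thm:jel} on taking $n=d$.
\end{proof}

\end{document}
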